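\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sp{{\rm Spec}\,}
\newcommand{\cf}{{\it cf.\/}\ }

\title[The counting distribution by Fourier inversion]
{The counting distribution of $\overline{\Sp\Z}$ and Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A.~Connes and C.~Consani which expresses the counting distribution of $\overline{\Sp\Z}$ over $\F_1$ through the zeros of the Riemann zeta function. The proof includes the {\em pointwise} convergence of the sum over the zeros, its boundary value, the positivity of the distribution and its divergence at $1$. It rests on Hadamard's factorization and on Fourier inversion along one vertical line. No explicit formula is assumed, no contour is moved, and no estimate for the number of zeros in a short interval is imported.
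\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ``field with one element'' $\F_1$ is expected to be a base over which $\Sp\Z$, completed by its archimedean place, behaves like a projective curve (\cf \cite{Manin}). C.~Soul\'e \cite{Soule} attached a zeta function to a polynomial counting function $N(q)$ by letting $q$ tend to $1$ in the Hasse--Weil series. A.~Connes and C.~Consani \cite{CC} observed that the logarithmic derivative of this zeta function is, up to sign, a Mellin transform of $N$. For $\zeta_\Q(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ this leads to a problem of analysis.\medskip

{\bf Question}: Which distribution $N$ on $[1,\infty)$ solves the equation
\begin{equation}\label{problem}
-\frac{\zeta_\Q'(s)}{\zeta_\Q(s)}=\int_1^\infty N(u)\,u^{-s}\,\frac{du}{u},
\end{equation}
and does it resemble the number of points of a curve?\medskip

The answer is the main theorem of \cite{CC} (Theorem 2.2 and Remark 2.3 there; the later sections, on schemes and on ad\`ele classes, are independent of it). Let $Z$ be the set of non-trivial zeros of $\zeta$. Throughout, {\em zeros are repeated according to their order}.\medskip

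$(1)$ The solution of \eqref{problem} is
$$
N(u)=u-\frac{d}{du}\,\omega(u)+1,\qquad \omega(u)=\sum_{\rho\in Z}\frac{u^{\rho+1}}{\rho+1}.
$$
The series is summed symmetrically. Its distributional derivative involves the boundary value $\omega(1)$, which is given by \eqref{omegaone} below.\smallskip

$(2)$ The distribution $N$ is positive on $(1,\infty)$.\smallskip

$(3)$ One has $N(1)=-\infty$, in the sense that the difference quotient at $1$ of the primitive of $N$, with step $1/E$, is asymptotic to $-\frac12E\log E$.\medskip

In this paper we reprove these statements in full (\cf Theorem~\ref{main}). The difficulty lies in the series $\omega(u)$, which does not converge absolutely. In \cite{CC} its convergence and its sum are taken from two explicit formulae (\cite{Ingham}, Chapter IV, Theorems 28 and 29). Equation \eqref{problem} is then checked by a computation with principal values, and $\omega(1)$ is obtained from two auxiliary sums over the zeros. The later account \cite{CC2} goes through Weil's explicit formula and also refers to \cite{Ingham} for the analysis. The usual proof of such formulae has three steps: one bounds the number of zeros in a unit interval, one selects horizontal segments on which $\zeta'/\zeta=O(\log^2T)$, and one moves a contour across the critical strip (\cf \cite{Ingham}, \cite{Davenport}, and the concise treatment of J.-F.~Burnol \cite{Burnol}).

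One may instead apply the inverse Laplace transform to Hadamard's expansion. This is done formally by S.~Sibisi \cite{Sibisi}, and rigorously, in great generality, by V.~Mu\~noz and R.~P\'erez-Marco \cite{MPM}. The outcome is an identity of distributions, which does not by itself give the convergence of $\omega(u)$ at any point $u>1$.

The argument closest to ours is the original one of H.~von Mangoldt (\cite{Mangoldt}, \cf \cite{Edwards}, Chapter 3), who integrates Hadamard's expansion term by term along a vertical line. It requires error estimates for conditionally convergent Perron integrals, and a separate theorem on the vertical density of the zeros, based on Stirling's formula. We dispense with both, as follows.\medskip

-- We multiply by $(\log u)^2$ before inverting. Each zero then contributes an absolutely convergent integral, and the error is estimated by taking absolute values.\smallskip

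-- This error is bounded by the Fourier transform of the very function which we want to expand. It therefore tends to zero by the Riemann--Lebesgue lemma.\medskip

Moreover, we expand around $s=-1$. A single identity (Lemma~\ref{mellin}) then supplies both the input for the inversion and equation \eqref{problem}. The constant $\omega(1)$ is found by substitution, and no principal value occurs.

The individual devices are classical. Lemma~\ref{mellin} is von Mangoldt's identity with base point $-1$ in place of $0$. Differentiation in $s$ before inversion goes back to Riemann (\cf \cite{Edwards}, Chapter 1). Starting from the arithmetic function and appealing to Fourier inversion is a device of Weil (\cf \cite{Burnol}). The positivity of $\Re\,(s-\rho)^{-1}$ is the standard means of controlling zeros (\cf \cite{Davenport}, \S 15). Our contribution is the way they are combined in \S\ref{sectconv}, which we have not found in the literature.

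\section{The function $\xi'/\xi$ as a Mellin transform}

In this section we state the textbook results which we use, and we compute one Mellin transform.

\subsection{Transforms and distributions on $[1,\infty)$}\label{sectconventions}

We call a function $h$ on $(1,\infty)$ {\em admissible} if the integral
$$
\widetilde h(s)=\int_1^\infty h(u)\,u^{-s-2}\,du
$$
converges absolutely for $\Re s>1$. In that case $(\log u)^2h(u)$ is admissible, with transform $\widetilde h''$. For $\Re z\le 1$ the transform of $u^{z+1}$ is $1/(s-z)$.

The function $\tau\mapsto\widetilde h(2+i\tau)$ is the Fourier transform of the integrable function $e^{-3t}h(e^t){\bf 1}_{t>0}$. The Riemann--Lebesgue lemma and the Dirichlet--Jordan inversion theorem (\cite{Titchmarsh}, Chapter I) thus state that $\widetilde h(2+i\tau)\to0$ as $|\tau|\to\infty$, and that
\begin{equation}\label{inversion}
\frac{h(u+)+h(u-)}2=\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^T\widetilde h(2+i\tau)\,u^{3+i\tau}\,d\tau
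\end{equation}
at each $u>1$ near which $h$ has bounded variation.

By a distribution on $[1,\infty)$ we mean a tempered distribution on $\R$ supported in this half-line. Its pairing with $u^{-s-1}$ is defined for $\Re s$ large, and this is the meaning of the integral in \eqref{problem}. These pairings determine the distribution, by the injectivity of the Laplace transform in the variable $t=\log u$ (\cite{Zemanian}, Theorem 8.3-1).

The derivative of an admissible function $h$ with a given value $h(1)$ is defined, as in \cite{CC}, by
\begin{equation}\label{derivative}
\Big\langle \frac{dh}{du},f\Big\rangle=-\int_1^\infty h(u)f'(u)\,du-h(1)f(1).
\end{equation}
It is the ordinary derivative when $h$ is of class $C^1$ on $[1,\infty)$.

\subsection{Two expansions of $\xi'/\xi$}

We set
$$
\xi(s)=\tfrac12s(s-1)\zeta_\Q(s)=(s-1)\pi^{-s/2}\Gamma(1+\tfrac s2)\zeta(s),\qquad F=\xi'/\xi .
$$
With $\gamma$ denoting Euler's constant, the Weierstrass product for $\Gamma$ gives
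\begin{equation}\label{arith}
F(s)=\frac1{s-1}-\frac{\gamma+\log\pi}2+\sum_{k\ge1}\Big(\frac1{2k}-\frac1{s+2k}\Big)+\frac{\zeta'(s)}{\zeta(s)}.
\end{equation}
For $\Re s>1$ the Euler product shows that the last term is $-\sum\Lambda(n)n^{-s}$, where $\Lambda$ is the von Mangoldt function.

We use the following facts (\cite{Davenport}, \S\S 8, 12). The function $\xi$ is entire, $\xi(1-s)=\xi(s)$ and $\xi(0)\ne0$. Its zeros are the elements of $Z$; they lie in the strip $0\le\Re\rho\le1$ and satisfy $\sum|\rho|^{-2}<\infty$. Finally, by Hadamard's factorization, $F(s)$ differs by a constant from $\sum_\rho\big(\frac1{s-\rho}+\frac1\rho\big)$.

Let $Z_T=\{\rho\in Z:|\Im\rho|\le T\}$. The last fact takes the familiar form
\begin{equation}\label{hadamard}
F(s)=\lim_{T\to\infty}\sum_{\rho\in Z_T}\frac1{s-\rho}.
\end{equation}
Indeed, $Z_T$ is stable under $\rho\mapsto1-\rho$, so $\sum_{Z_T}\frac1\rho=\frac12\sum_{Z_T}\frac1{\rho(1-\rho)}$ has a limit. Hence the limit in \eqref{hadamard} exists and differs from $F$ by a constant. This constant vanishes because both sides change sign under $s\mapsto1-s$.

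\subsection{An integral formula for $F(s)-F(-1)$}

For $u>1$ we {\em define}
\begin{equation}\label{W}
W(u)=\frac{u^2}2+\frac12\log\frac{u+1}{u-1}-\sideset{}{'}\sum_{n\le u}n\Lambda(n)-\frac{\zeta'(-1)}{\zeta(-1)},
\end{equation}
where the prime gives weight $\frac12$ to a term with $n=u$. This function has locally bounded variation on $(1,\infty)$, and it is everywhere the mean of its one-sided limits.

\begin{lem}\label{mellin}
The function $W$ is admissible, and for $\Re s>1$
\begin{equation}\label{key}
\widetilde W(s)=\frac{F(s)-F(-1)}{s+1}=\sum_{\rho\in Z}\frac1{(\rho+1)(s-\rho)}.
\end{equation}
The series converges absolutely and locally uniformly.
\end{lem}

\begin{proof}
Expand $\frac12\log\frac{u+1}{u-1}=\sum_{k\ge1}u^{1-2k}/(2k-1)$ and integrate \eqref{W} term by term. This gives
$$
\widetilde W(s)=\frac1{2(s-1)}+\sum_{k\ge1}\frac1{(2k-1)(s+2k)}-\frac1{s+1}\Big(\sum_n\frac{\Lambda(n)}{n^{s}}+\frac{\zeta'(-1)}{\zeta(-1)}\Big).
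$$
For real $s>1$ both series converge and come from non-negative integrands, which proves admissibility and justifies the interchange. After multiplication by $s+1$ the right hand side becomes
$$
\Big(\frac1{s-1}+\frac12\Big)+\sum_{k\ge1}\Big(\frac1{2k-1}-\frac1{s+2k}\Big)+\frac{\zeta'(s)}{\zeta(s)}-\frac{\zeta'(-1)}{\zeta(-1)},
$$
and this is $F(s)-F(-1)$ by \eqref{arith}. The second equality in \eqref{key} follows from \eqref{hadamard}, since $\frac1{s-\rho}+\frac1{\rho+1}=\frac{s+1}{(\rho+1)(s-\rho)}$. The last assertion follows from $\sum|\rho|^{-2}<\infty$.
\end{proof}

\section{The sum over the zeros and $\overline{\Sp\Z}$}

In this section we show that $W$ is the limit of the finite sums
$$
\omega_T(u)=\sum_{\rho\in Z_T}\frac{u^{\rho+1}}{\rho+1},
$$
and we deduce the theorem.

\subsection{Convergence of $\omega_T(u)$}\label{sectconv}

The whole proof needs only one estimate on the zeros.

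\begin{lem}\label{small}
As $s\to\infty$ on the line $\Re s=2$, one has
$$
\eta(s):=\sum_{\rho\in Z}\frac1{|\rho+1|\,|s-\rho|^2}\longrightarrow0.
$$
\end{lem}

\begin{proof}
From $|s+1|\le|\rho+1|+|s-\rho|$ we get
$$
\frac{|s+1|}{|\rho+1|\,|s-\rho|^2}\le\frac1{|s-\rho|^2}+\frac1{|\rho+1|\,|s-\rho|}\le\frac2{|s-\rho|^2}+\frac1{|\rho+1|^2}.
$$
Since $\Re(s-\rho)\ge1$, one has $|s-\rho|^{-2}\le\Re\,(s-\rho)^{-1}$, and \eqref{hadamard} gives
\begin{equation}\label{positivity}
\sum_{\rho\in Z}|s-\rho|^{-2}\le\Re F(s).
\end{equation}
Thus $|s+1|\,\eta(s)\le2|F(s)|+O(1)$. By \eqref{key} this yields $\eta(s)\le2|\widetilde W(s)|+O(1/|s|)$, and the Riemann--Lebesgue lemma concludes the proof.
\end{proof}

\begin{prop}\label{convergence}
For every $u>1$ one has $\lim_{T\to\infty}\omega_T(u)=W(u)$.
\end{prop}

\begin{proof}
Apply \eqref{inversion} to $(\log u)^2W(u)$, whose transform is $\widetilde W''$. The series of holomorphic functions in \eqref{key} converges locally uniformly, so it may be differentiated twice and then integrated over a segment term by term. We obtain $(\log u)^2W(u)=\lim_{T\to\infty}I_T$, where
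$$
I_T=\frac1\pi\sum_{\rho\in Z}\frac1{\rho+1}\int_{-T}^{T}\frac{u^{3+i\tau}}{(2+i\tau-\rho)^3}\,d\tau .
$$
Applying \eqref{inversion} to each function $(\log u)^2u^{\rho+1}$, we obtain likewise
$$
(\log u)^2\omega_T(u)=\frac1\pi\sum_{\rho\in Z_T}\frac1{\rho+1}\int_{-\infty}^{\infty}\frac{u^{3+i\tau}}{(2+i\tau-\rho)^3}\,d\tau .
$$
The first expression is truncated in $\tau$ and the second in $\Im\rho$. In their difference there remain only the pairs $(\rho,\tau)$ for which exactly one of $|\tau|$, $|\Im\rho|$ is at most $T$. For such a pair
$$
|\tau-\Im\rho|\ge d:=\big|\,T-|\Im\rho|\,\big|.
$$
Put $a=2-\Re\rho$ and $r=\sqrt{a^2+d^2}$, so that $r$ is one of the two numbers $|2\pm iT-\rho|$. The integral which remains for the zero $\rho$ has modulus at most
$$
u^3\int_{|v|\ge d}\frac{dv}{(a^2+v^2)^{3/2}}=\frac{2u^3}{r(r+d)}\le\frac{2u^3}{r^2}.
$$
Summing over $\rho$ we find
$$
\big|I_T-(\log u)^2\omega_T(u)\big|\le\frac{2u^3}\pi\big(\eta(2+iT)+\eta(2-iT)\big).
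$$
This tends to $0$ by Lemma~\ref{small}. It remains to divide by $(\log u)^2\ne0$.
\end{proof}

\subsection{The counting distribution}

We can now state and prove the result of Connes and Consani.

\begin{thm}\label{main}
$1)$ The limit $\omega(u)=\lim_{T\to\infty}\omega_T(u)$ exists for every $u\ge1$. The function $\omega$ is admissible, and
\begin{equation}\label{omegaone}
\omega(1)=\frac12+\frac\gamma2+\frac{\log4\pi}2-\frac{\zeta'(-1)}{\zeta(-1)}.
\end{equation}

$2)$ With the derivative defined by \eqref{derivative}, the distribution
$$
N(u)=u-\frac{d}{du}\,\omega(u)+1
$$
satisfies \eqref{problem} for $\Re s>1$. No other distribution on $[1,\infty)$ satisfies \eqref{problem} for $\Re s$ large.\smallskip

$3)$ The restriction of $N$ to $(1,\infty)$ is the positive measure
$$
\frac{u^2}{u^2-1}\,du+\sum_{n\ge2}n\Lambda(n)\,\delta_n .
$$

$4)$ Let $J(u)=\frac{u^2}2-\omega(u)+u$, so that $N=dJ/du$. As $E=1/\epsilon\to+\infty$,
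$$
\frac{J(1+\epsilon)-J(1)}\epsilon=-\frac12E\log E+O(E).
$$
\end{thm}

\begin{proof}
$1)$ On $(1,\infty)$ one has $\omega=W$ by Proposition~\ref{convergence}, and $W$ is admissible. At $u=1$, \eqref{hadamard} shows that the limit exists and equals $-F(-1)$. To obtain \eqref{omegaone}, set $s=-1$ in \eqref{arith} and use $\sum_k(\frac1{2k}-\frac1{2k-1})=-\log2$.

$2)$ By \eqref{derivative}, \eqref{key} and the equality $\omega(1)=-F(-1)$,
$$
\Big\langle\frac{d\omega}{du},u^{-s-1}\Big\rangle=(s+1)\widetilde W(s)-\omega(1)=F(s).
$$
Hence $\langle N,u^{-s-1}\rangle=\frac1{s-1}-F(s)+\frac1s$, which is $-\zeta_\Q'(s)/\zeta_\Q(s)$ by the definition of $\xi$. Uniqueness is the injectivity recalled in \S\ref{sectconventions}.

$3)$ Differentiating \eqref{W} on $(1,\infty)$ gives $\frac{d\omega}{du}=u-\frac1{u^2-1}-\sum n\Lambda(n)\delta_n$.

$4)$ By \eqref{W} one has $\omega(1+\epsilon)=\frac12\log E+O(1)$, while $\omega(1)$ is finite.
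\end{proof}

\begin{rem}{\rm
The theorem is unaffected by two other readings of the series.

a) The zeros with $|\Im\rho|=T$ lie within distance $2$ of one of the points $2\pm iT$. The moduli of their terms in $\omega_T(u)$ therefore add up to at most $4u^2(\eta(2+iT)+\eta(2-iT))$, which tends to $0$. So every enumeration of $Z$ by non-decreasing $|\Im\rho|$ gives the same sum. This covers the summation over the first $2m$ zeros used in \cite{CC}.

b) One may also differentiate before passing to the limit:
$$
N(u)=\lim_{T\to\infty}\Big(u-\sum_{\rho\in Z_T}u^\rho+1\Big){\bf 1}_{u\ge1}
$$
on every test function $f\in C_c^\infty(0,\infty)$, whether or not $f(1)=0$. Indeed, write $f'(u)=\int c(\tau)u^{-4-i\tau}d\tau$ with $c$ rapidly decreasing. By \eqref{key}, the Cauchy--Schwarz inequality and \eqref{positivity},
$$
\Big|\int_1^\infty(\omega-\omega_T)f'\,du\Big|\le\Big(\sum_{\rho\notin Z_T}\frac1{|\rho+1|^{2}}\Big)^{1/2}\int_\R|c(\tau)|\,|F(2+i\tau)|^{1/2}d\tau .
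$$
The last integral is finite, since $F(2+i\tau)=O(1+|\tau|)$ by \eqref{key}, so the right hand side tends to $0$. As $\omega_T(1)\to\omega(1)$, the claim follows from \eqref{derivative}. In this form $N$ is the counterpart of the number $q-\sum\alpha^\ell+1$ of points over $\F_q$, $q=p^\ell$, of a curve over $\F_p$ with Frobenius eigenvalues $\alpha$.
}\end{rem}

\end{document}
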